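# Normal forms of curved Yang-Mills-Higgs gauge theories

Claude

*Autonomous unpublished manuscript*

## Abstract

A curved Yang-Mills-Higgs gauge theory (**CYMH GT**) is built from a Lie algebroid $E\to N$, a connection $\nabla$, a 2-form $\zeta$ and two metrics. Fischer asked when a field redefinition can make $\nabla$ flat or $\zeta$ zero. He proved that $\nabla$ can be flattened locally for Lie algebra bundles, for tangent bundles, and for direct products of such theories. We treat arbitrary Lie algebroids and obtain the following.

- Every CYMH GT can be flattened around every point, regular or singular. The result is an explicit affine action Lie algebroid. Locally, $\zeta$ can be removed if and only if one explicit 3-form vanishes.
- If the Higgs field takes values in a Euclidean space, both statements hold globally.
- A tube around an invariant submanifold can be flattened if and only if the submanifold itself can.
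- Fischer's conjecture on split field redefinitions is true.

Examples show that neither metric can be dropped, and that a contractible base does not suffice for the global statement.

## 1 Introduction

Kotov and Strobl [1] extended Yang-Mills-Higgs theory by putting a Lie algebroid in the place of the structural Lie algebra and its action. Apart from a spacetime and a potential, which play no role below, such a theory consists of:

- a manifold $N$, the target of the Higgs field, with a Riemannian metric $g$;
- a Lie algebroid $E\to N$ with anchor $\rho$ and a fibre metric $\kappa$;
- a connection $\nabla$ on $E$;
- a form $\zeta\in\Omega^2(N;E)$, the *primitive* of $\nabla$, which enters the field strength.

Gauge invariance ties these data together by compatibility conditions. The theory is **pre-classical** if $\nabla$ is flat, and **classical** if also $\zeta=0$. Fischer [2] introduced field redefinitions, which change the data but not the Lagrangian, and asked which theories become pre-classical or classical in this way.

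He showed in [2, Ch. 5] that a theory becomes pre-classical in three cases: on a Lie algebra bundle (LAB) over a contractible base (see also [3]), on $\mathrm T\mathbb R^n$, and for a direct product of two such theories. He also showed that $\mathrm TS^7$ gives a global counterexample. This left open all singular points of the anchor and, at regular points, all connections which are not products.

Later work integrated the theory and added examples [4, 5]. The condition $\mathrm d^{\nabla^\zeta}\zeta=0$, where $\nabla^\zeta_X\mu=\nabla_X\mu-\zeta(X,\rho\mu)$, is called *strictness* in [5, 6]. It is shown in [6] that strictness yields a Lie algebroid structure on $\mathrm TN\oplus E$ and a description of $E$ as a twisted action algebroid. We know of no flattening theorem for general Lie algebroids. Our main result is such a theorem, and it does not assume strictness.

**Theorem (Every CYMH GT is locally pre-classical; simplified form of Thm. 5.2).** *Take any CYMH GT and any $x\in N$, and put $\mathfrak h=\ker\rho_x$ and $\mathfrak m=\rho(E_x)$. Near $x$, after a field redefinition, $(E,\nabla)$ is the action Lie algebroid of an affine action of $\mathfrak h\ltimes\mathfrak m$ on $\mathrm T_xN$ with its canonical flat connection. The theory becomes classical near $x$ if and only if $\mathrm d^{\nabla^\zeta}\zeta=0$ near $x$.*

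For the usual target of a Higgs field there is no need to localize.

**Theorem (Euclidean targets; simplified form of Thm. 5.4).** *If $(N,g)$ is a Euclidean space, the previous theorem holds on all of $N$ for a suitable $x$.*

The proof separates the directions normal to a leaf from those along it. After recalling the setting in Section 2, we handle the normal directions in Section 3. The key step is a field redefinition which kills the radial components of $\zeta$. The compatibility conditions then kill the radial components of the curvature.

**Theorem (Reduction to invariant submanifolds; simplified form of Thm. 3.5).** *On a geodesic tube around an invariant submanifold $S$, the connection $\nabla$ is, up to a field redefinition, the pullback of its restriction to $S$.*

Section 4 treats the directions along a leaf. Section 5 combines both parts and proves the conjecture of [2, §5.3.2] on direct products. It ends with three counterexamples, one of them a CYMH GT over $\mathbb R^{15}$ which never becomes pre-classical.

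Several ideas are borrowed. The radial gauge is the Fock-Schwinger gauge of ordinary gauge theory. The use of Euler vector fields for normal forms follows Bursztyn, Lima and Meinrenken [7]. Linearization by the exponential map of a compatible metric is due, for Lie groupoids, to del Hoyo and Fernandes [8]; see [9] for the relation between Riemannian groupoids and the pair $(\kappa,g)$. These linearization results concern the algebroid or groupoid, whereas our subject is the connection.

### 1.1 Notation and conventions

- Everything is smooth and finite-dimensional. Manifolds have no boundary, and simply connected includes connected.
- The metrics $\kappa$ and $g$ are positive definite.
- $X,Y,Z$ are vector fields and $\mu,\nu$ are sections of $E$. We write $\rho\mu$, $\lambda X$ for $\rho(\mu)$, $\lambda(X)$.
- $p^*$ denotes the pullback of bundles, sections, connections and forms alike.
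- A *representation* of $E$ is a flat $E$-connection. Its fibre at $x$ is a module over the isotropy algebra $\ker\rho_x$.

## 2 Curved Yang-Mills-Higgs gauge theory

A connection $\nabla$ on $E$ defines the *basic connection* on $E$ and on $\mathrm TN$,
$$\nabla^{\rm bas}_\mu\nu=[\mu,\nu]+\nabla_{\rho\nu}\mu,\qquad \nabla^{\rm bas}_\mu X=[\rho\mu,X]+\rho\nabla_X\mu ,$$
and $\rho$ intertwines the two. The *basic curvature* is
$$R^{\rm bas}_\nabla(\mu,\nu)X=\nabla_X[\mu,\nu]-[\nabla_X\mu,\nu]-[\mu,\nabla_X\nu]-\nabla_{\nabla^{\rm bas}_\nu X}\mu+\nabla_{\nabla^{\rm bas}_\mu X}\nu .$$
We also use the tensor $\tau(\mu,\nu)=\nabla_{\rho\mu}\nu-\nabla_{\rho\nu}\mu-[\mu,\nu]$.

**Definition 2.1 (Compatibility conditions, [1], [2, §4.7]).** We call $\nabla$ a *Cartan connection* if $R_\nabla^{\rm bas}=0$. The pair $(\nabla,\zeta)$ is *compatible* if in addition
$$R_\nabla(X,Y)\mu=-(\nabla^{\rm bas}_\mu\zeta)(X,Y).\tag{2.1}$$
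A *CYMH GT* is a compatible pair together with metrics satisfying $\nabla^{\rm bas}\kappa=0$ and $\nabla^{\rm bas}g=0$.

For a Cartan connection, both basic connections are representations. The canonical flat connection of an action Lie algebroid is a Cartan connection, and every flat Cartan connection is locally of this form [10].

**Definition 2.2 (Field redefinition, [2, §4.5 and §4.7]).** Let $\lambda\in\Omega^1(N;E)$ be such that $\Lambda=1-\lambda\rho$, equivalently $\widehat\Lambda=1-\rho\lambda$, is invertible. Put
$$\widetilde\nabla_{\widehat\Lambda X}\mu=\nabla_X\mu+[\mu,\lambda X]-\lambda\nabla^{\rm bas}_\mu X,\tag{2.2}$$
$$\widetilde\zeta(\widehat\Lambda X,\widehat\Lambda Y)=\Lambda\zeta(X,Y)-\mathrm d^\nabla\lambda(X,Y)-\lambda\big(\nabla^{\rm bas}_{\lambda X}Y-\nabla^{\rm bas}_{\lambda Y}X\big)+[\lambda X,\lambda Y],\tag{2.3}$$
and $\widetilde\kappa=\kappa(\Lambda^{-1}\cdot,\Lambda^{-1}\cdot)$, $\widetilde g=g(\widehat\Lambda^{-1}\cdot,\widehat\Lambda^{-1}\cdot)$.

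We use the following facts from [2, §4.5–4.7]. Composites and inverses of field redefinitions are field redefinitions. They preserve Cartan connections, compatible pairs and CYMH GTs, and
$$\widetilde\nabla^{\rm bas}=\Lambda\nabla^{\rm bas}\Lambda^{-1}\ \text{ on }E,\qquad \widetilde\nabla^{\rm bas}=\widehat\Lambda\nabla^{\rm bas}\widehat\Lambda^{-1}\ \text{ on }\mathrm TN.\tag{2.4}$$

We say that a compatible pair **becomes pre-classical** on an open set $U$ if some field redefinition over $U$ makes $\widetilde\nabla$ flat. It **becomes classical** on $U$ if some field redefinition over $U$ gives $\widetilde\zeta=0$. The latter implies the former by (2.1).

**Definition 2.3 (Bianchi form, cf. [5, 6]).** With $\nabla^\zeta_X\mu=\nabla_X\mu-\zeta(X,\rho\mu)$, put
$$B=\mathrm d^{\nabla^\zeta}\zeta\in\Omega^3(N;E).$$

It is often easier to describe a field redefinition by $\alpha=\Lambda^{-1}\lambda=\lambda\widehat\Lambda^{-1}$. Then $\Lambda^{-1}=1+\alpha\rho$. Conversely, every $\alpha\in\Omega^1(N;E)$ with $1+\alpha\rho$ invertible comes from $\lambda=(1+\alpha\rho)^{-1}\alpha$.

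**Proposition 2.4 (Field redefinition of $\zeta$ and $B$).** *For a compatible pair,*
$$\Lambda^{-1}\widetilde\zeta(X,Y)=\zeta(X+\rho\alpha X,Y+\rho\alpha Y)-\mathrm d^\nabla\alpha(X,Y)-\tau(\alpha X,\alpha Y),\tag{2.5}$$
$$\widetilde B(\widehat\Lambda X,\widehat\Lambda Y,\widehat\Lambda Z)=\Lambda B(X,Y,Z).\tag{2.6}$$
*In particular, $B=0$ on every open set on which the pair becomes classical.*

The proof is in Appendix A. For LABs, (2.6) is the invariance of $\mathrm d^\nabla\zeta$ used in [2, §5.1].

## 3 Invariant submanifolds

### 3.1 Restrictions and tubes

An embedded submanifold $S\subset N$ is **invariant** if $\rho(E|_S)\subset\mathrm TS$. Then $E_S=E|_S$ is a Lie algebroid. The objects $\nabla,\zeta,\kappa,g,\lambda$ pull back to objects $\nabla^S,\zeta^S,\dots$ on $S$.

Evaluating the formulas of Section 2 on vector fields tangent to $S$ shows that restriction preserves the compatibility conditions and commutes with field redefinitions. It also shows that $B$ pulls back to the Bianchi form of the restriction. So a theory which becomes (pre-)classical near $S$ also does so on $S$.

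**Definition 3.1 (Tubes).** Let $S\subset N$ be any embedded submanifold. A *tube* around $S$ is an open set $U\supset S$ identified with a fibrewise star-shaped open neighbourhood of the zero section $S$ in a vector bundle $p:W\to S$. It is *geodesic* if $W=\mathrm TS^\perp$ and the identification is the exponential map of $g$.

Every embedded submanifold has a geodesic tube. On a tube, let $m_t$ be multiplication by $t\in[0,1]$ and let $\mathcal E$ be the Euler vector field. Every differential form $\omega$ satisfies $t\frac{\mathrm d}{\mathrm dt}m_t^*\omega=m_t^*\mathcal L_{\mathcal E}\omega$, so
$$\mathcal L_{\mathcal E}\omega=0\quad\Longrightarrow\quad\omega=m_0^*\omega .\tag{3.1}$$

Let $D$ be a connection on $E|_U$. By parallel transport along the rays $t\mapsto m_t(u)$, each local section of $E|_S$ extends uniquely to a section $\mu$ with $D_{\mathcal E}\mu=0$. We call such sections, and frames consisting of them, **$D$-radial**. Two $D$-radial frames differ by a matrix pulled back from $S$.

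**Lemma 3.2 (The Euler vector field is parallel).** *If $\nabla^{\rm bas}g=0$ and $S$ is invariant, then $\nabla^{\rm bas}\mathcal E=0$ on every geodesic tube around $S$.*

*Remark.* The first paragraph of the proof is the observation of Kotov and Strobl [11] that the leaves of $E$ form a singular Riemannian foliation.

*Proof.* Let $\nabla^g$ be the Levi-Civita connection, and define the tensor $(\nabla_X\rho)\mu=\nabla^g_X(\rho\mu)-\rho\nabla_X\mu$. Then $\nabla^{\rm bas}_\mu X=\nabla^g_{\rho\mu}X-(\nabla_X\rho)\mu$. Both $\nabla^{\rm bas}$ and $\nabla^g$ preserve $g$, so $g((\nabla_X\rho)\mu,X)=0$. Hence $g(\rho\mu,\dot c)$ is constant if $c$ is a geodesic and $\mu$ is $\nabla$-parallel along $c$. A geodesic orthogonal to $\rho(E)$ at one time is therefore orthogonal to it at all times.

This applies to the geodesics normal to $S$, so $\theta=g(\mathcal E,\cdot)$ annihilates $\rho(E)$. By the Gauss lemma, $\theta$ is the differential of $w\mapsto\frac12|w|^2$. Thus $\mathcal L_{\rho\mu}\theta=0$, and
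$$(\nabla^{\rm bas}_\mu\theta)(X)=(\mathcal L_{\rho\mu}\theta)(X)-\theta(\rho\nabla_X\mu)=0 .$$
Since $g$ is parallel, so is $\mathcal E$. ∎

### 3.2 Radial gauge

In the next two lemmata, $(\nabla,\zeta)$ is a compatible pair and $U$ is any tube around any embedded submanifold $S$.

**Lemma 3.3 (Radial gauge).** *There is an $\alpha\in\Omega^1(U;E)$, vanishing at all points of $S$, with*
$$\alpha\mathcal E=0,\qquad \nabla^\zeta_{\mathcal E}(\alpha Y)-\alpha[\mathcal E,Y]=\zeta(\mathcal E,Y).\tag{3.2}$$
*Wherever $1+\alpha\rho$ is invertible, the corresponding field redefinition satisfies $\iota_{\mathcal E}\widetilde\zeta=0$.*

*Proof.* Write $\zeta=\zeta^a\otimes e_a$ in a $\nabla^\zeta$-radial frame, and put $\alpha=\alpha^a\otimes e_a$ with
$$\alpha^a=\int_0^1 m_t^*(\iota_{\mathcal E}\zeta^a)\,\frac{\mathrm dt}t .$$
As $\mathcal E$ vanishes on $S$, we have $m_0^*\iota_{\mathcal E}\zeta^a=0$. So the integrand is smooth up to $t=0$, and it vanishes at the points of $S$. The form $\alpha$ does not depend on the radial frame.

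Since $m_t^*$ commutes with $\iota_{\mathcal E}$ and $\mathcal L_{\mathcal E}$, we get $\iota_{\mathcal E}\alpha^a=0$ and
$$\mathcal L_{\mathcal E}\alpha^a=\int_0^1\frac{\mathrm d}{\mathrm dt}m_t^*(\iota_{\mathcal E}\zeta^a)\,\mathrm dt=\iota_{\mathcal E}\zeta^a .$$
This is (3.2). Now (2.5) gives
$$\Lambda^{-1}\widetilde\zeta(\mathcal E,Y)=\zeta(\mathcal E,Y)+\zeta(\mathcal E,\rho\alpha Y)-\nabla_{\mathcal E}(\alpha Y)+\alpha[\mathcal E,Y]=0 .\qquad∎$$

**Lemma 3.4 (Strict primitives in radial gauge).** *If $\iota_{\mathcal E}\zeta=0$ and $B=0$ on $U$, then $\zeta^a=m_0^*\zeta^a$ in every $\nabla$-radial frame.*

*Proof.* Here $\nabla^\zeta_{\mathcal E}=\nabla_{\mathcal E}$, so the connection matrix $\omega$ of $\nabla^\zeta$ in this frame satisfies $\omega(\mathcal E)=0$. Therefore
$$0=\iota_{\mathcal E}(\mathrm d\zeta^a+\omega^a_b\wedge\zeta^b)=\mathcal L_{\mathcal E}\zeta^a ,$$
and (3.1) applies. ∎

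### 3.3 The normal form

**Theorem 3.5 (Normal form around an invariant submanifold).** *Consider a CYMH GT, an invariant submanifold $S$ and a geodesic tube $U$ around $S$. Identify $E|_U$ with $p^*E_S$ by letting $p^*\mu$ be the $\nabla$-radial extension of $\mu\in\Gamma(E_S)$.*

1. *We have $[p^*\mu,p^*\nu]=p^*[\mu,\nu]$. Moreover, $\rho(p^*\mu)$ is the restriction of a linear vector field on $W$ which projects to $\rho\mu$.*
2. *Let $(\nabla',\zeta')$ be any field redefinition of $(\nabla^S,\zeta^S)$. There is a field redefinition on all of $U$ with $\widetilde\nabla=p^*\nabla'$, and with $\widetilde\zeta=p^*\zeta'$ in case $B|_U=0$.*
3. *The theory becomes pre-classical on $U$ if and only if it does so on $S$. It becomes classical on $U$ if and only if it does so on $S$ and $B|_U=0$.*

*Remark.* The metric $\kappa$ is not used, and the tube is not shrunk.

*Proof.* **Part 1.** Lemma 3.2 and $R_\nabla^{\rm bas}(\mu,\nu)\mathcal E=0$ give
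$$[\mathcal E,\rho\mu]=\rho\nabla_{\mathcal E}\mu,\qquad\nabla_{\mathcal E}[\mu,\nu]=[\nabla_{\mathcal E}\mu,\nu]+[\mu,\nabla_{\mathcal E}\nu]\tag{3.3}$$
for all $\mu,\nu\in\Gamma(E|_U)$. So brackets of radial sections are radial, and anchors of radial sections commute with $\mathcal E$.

In vector bundle coordinates, a vector field commuting with $\mathcal E$ has base components homogeneous of degree $0$ and fibre components homogeneous of degree $1$. Being smooth along $S$, these are fibrewise constant and fibrewise linear, respectively.

**Part 2.** First let $(\nabla',\zeta')=(\nabla^S,\zeta^S)$, and take $\alpha$ from Lemma 3.3. By (3.2) and (3.3),
$$\nabla^\zeta_{\mathcal E}(\mu+\alpha\rho\mu)=\nabla_{\mathcal E}\mu-\zeta(\mathcal E,\rho\mu)+\alpha[\mathcal E,\rho\mu]+\zeta(\mathcal E,\rho\mu)=(1+\alpha\rho)\nabla_{\mathcal E}\mu .$$
So $1+\alpha\rho$ maps a $\nabla$-radial frame to the $\nabla^\zeta$-radial frame with the same values on $S$. It is therefore invertible on all of $U$, and $\alpha$ defines a field redefinition on $U$ with $\iota_{\mathcal E}\widetilde\zeta=0$. This redefinition does not change the restriction to $S$.

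Since $\lambda\mathcal E=0$ and $\nabla^{\rm bas}\mathcal E=0$, Eq. (2.2) gives $\widetilde\nabla_{\mathcal E}=\nabla_{\mathcal E}$. Hence $\widetilde\nabla^{\rm bas}\mathcal E=0$, and (2.1) yields
$$R_{\widetilde\nabla}(\mathcal E,\cdot)\mu=-\widetilde\nabla^{\rm bas}_\mu\big(\iota_{\mathcal E}\widetilde\zeta\big)=0 .$$
Let $\omega$ be the connection matrix of $\widetilde\nabla$ in a $\nabla$-radial frame. Then $\omega(\mathcal E)=0$, and
$$\mathcal L_{\mathcal E}\omega=\iota_{\mathcal E}(\mathrm d\omega+\omega\wedge\omega)=0 .$$
By (3.1), $\omega=m_0^*\omega$, that is, $\widetilde\nabla=p^*\nabla^S$. If $B|_U=0$, then $\widetilde B=0$ by (2.6), and Lemma 3.4 gives $\widetilde\zeta=p^*\zeta^S$.

Now let $(\nabla',\zeta')$ come from $\lambda^S\in\Omega^1(S;E_S)$. After the redefinition just constructed, apply a second one with $\lambda=p^*\lambda^S$. By Part 1 we have $\Lambda=p^*\Lambda^S$, which is invertible. Insert sections $p^*\mu$ and $p$-projectable vector fields into (2.2). By Part 1, the operators $\widehat\Lambda$ and $\nabla^{\rm bas}_{p^*\mu}$ preserve projectability and project to their counterparts on $S$. So every term on the right is the pullback of the corresponding term on $S$, and the new connection is $p^*\nabla'$. If the primitive is $p^*\zeta^S$, the same argument applies to (2.3).

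**Part 3.** Sufficiency follows from Part 2. Necessity follows by restriction to $S$ and from Prop. 2.4. ∎

## 4 Transitive Lie algebroids

In this section $E\to L$ is a transitive Lie algebroid over a simply connected manifold, $x\in L$, and $\mathfrak h=\ker\rho_x$.

**Lemma 4.1 (Extension of equivariant maps, standard, cf. [12, §6.5]).** *Let $W,W'$ be representations of $E$. Every $\mathfrak h$-equivariant linear map $W_x\to W'_x$ extends uniquely to a morphism of representations, and this morphism has constant rank.*

*Proof.* Let $D$ be the induced representation on $\mathrm{Hom}(W,W')$, and let $\sigma:\mathrm TL\to E$ be a splitting of $\rho$. Then $X\mapsto D_{\sigma X}$ is an ordinary connection, and so is $X\mapsto[\sigma X,\cdot]$ on $\ker\rho$.

Flatness gives $[D_{\sigma X},D_\xi]=D_{[\sigma X,\xi]}$ for $\xi\in\Gamma(\ker\rho)$. So the action of $\ker\rho$ is a parallel tensor, and the elements which it annihilates form a parallel subbundle. The curvature of $D_\sigma$ is $D_{[\sigma X,\sigma Y]-\sigma[X,Y]}$, which vanishes on this subbundle.

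The morphisms are exactly the parallel sections of this flat subbundle. As $L$ is simply connected, this gives existence and uniqueness. Morphisms commute with parallel transport, so their rank is constant. ∎

**Proposition 4.2 (Cartan connections are determined at one point).** *Let $\nabla,\nabla'$ be Cartan connections on $E$. Let $\Lambda_x$ be an automorphism of the vector space $E_x$ which is the identity on $\mathfrak h$ and satisfies $\Lambda_x\nabla^{\rm bas}_\xi=\nabla'^{\,\rm bas}_\xi\Lambda_x$ for all $\xi\in\mathfrak h$. Then there is a unique field redefinition $\lambda$ with $\widetilde\nabla=\nabla'$ and $(1-\lambda\rho)_x=\Lambda_x$.*

*Proof.* By Lemma 4.1, $\Lambda_x$ extends to an isomorphism $\Lambda:(E,\nabla^{\rm bas})\to(E,\nabla'^{\,\rm bas})$. On $\ker\rho$ both representations are given by the bracket, so $\Lambda$ is the identity there by the uniqueness in that lemma. Hence $\Lambda=1-\lambda\rho$ for a unique $\lambda$.

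By (2.4), $\widetilde\nabla^{\rm bas}=\nabla'^{\,\rm bas}$ on $E$. This means $\widetilde\nabla_{\rho\nu}\mu=\nabla'_{\rho\nu}\mu$, and $\rho$ is surjective, so $\widetilde\nabla=\nabla'$. Uniqueness follows from (2.4) and Lemma 4.1. ∎

**Definition 4.3 (Affine models and isotropy data).** Let $\mathfrak h$ be a Lie algebra with modules $\mathfrak m$ and $V$. Let $\mathfrak g=\mathfrak h\ltimes\mathfrak m$, with $\mathfrak m$ abelian, act on $\mathfrak m\oplus V$ by the vector fields
$$\gamma(\xi,a)_{(y,v)}=(a-\xi y,\,-\xi v).$$
The *affine model* $E(\mathfrak h,\mathfrak m,V)$ is this action Lie algebroid with its canonical flat connection.

The *isotropy data* of an arbitrary CYMH GT at $x\in N$ are $\mathfrak h=\ker\rho_x$, $\mathfrak m=\rho(E_x)$ and $V=\mathrm T_xN/\mathfrak m$, with $\mathfrak h$ acting through $\nabla^{\rm bas}$.

**Proposition 4.4 (Flattening along a leaf).** *Let $E\to L$ carry a CYMH GT. Assume that $\rho$ has a bracket-preserving splitting, and let $\varphi:L\to\mathfrak m$ be a local diffeomorphism with $\varphi(x)=0$. Then, after a field redefinition, $(E,\nabla)$ is isomorphic to the pullback of $E(\mathfrak h,\mathfrak m,0)$ under $\varphi$. The isomorphism is the identity on $\mathfrak h$.*

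*Remark.* Such a splitting exists whenever $L$ is contractible [12, Thm. 8.2.1]. The passage to $\mathfrak h\ltimes\mathfrak m$ is analogous to model mutation in Cartan geometry [13].

*Proof.* Let $\sigma$ be the splitting. Then $X\mapsto[\sigma X,\cdot]$ is a flat connection on $\ker\rho$, and its parallel sections form a Lie algebra isomorphic to $\mathfrak h$ by evaluation at $x$. So $E\cong\mathrm TL\times\mathfrak h$.

The same holds for the pullback of the model, which has the bracket-preserving splitting $a\mapsto(0,a)$. We may thus identify the two Lie algebroids, and the model provides a flat Cartan connection $\nabla'$ on $E$.

For $\nabla'$, the $\mathfrak h$-module $E_x$ is $\mathfrak g=\mathfrak h\oplus\mathfrak m$. For $\nabla$, the $\kappa$-orthogonal complement of $\mathfrak h$ in $E_x$ is a submodule, which $\rho$ maps isomorphically onto $\mathfrak m$. So the two modules are isomorphic by a map which is the identity on $\mathfrak h$, and Prop. 4.2 applies. ∎

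## 5 General Lie algebroids

### 5.1 Local picture

We start with the removal of $\zeta$, which needs no metrics.

**Proposition 5.1 (Strict pairs are locally classical).** *A compatible pair becomes classical near $x\in N$ if and only if $B=0$ near $x$.*

*Remark.* This is close to [6], since the Lie algebroid $\mathrm TN\oplus E$ constructed there is transitive and hence locally trivial. The radial gauge gives a direct proof.

*Proof.* Necessity is Prop. 2.4. Conversely, apply Lemma 3.3 to $S=\{x\}$ and a coordinate ball on which $B=0$. Since $\alpha_x=0$, the map $1+\alpha\rho$ is invertible on a smaller ball. There $\iota_{\mathcal E}\widetilde\zeta=0$ and $\widetilde B=0$. As $m_0$ is constant, Lemma 3.4 gives $\widetilde\zeta=0$. ∎

**Theorem 5.2 (Every CYMH GT is locally pre-classical).** *Consider a CYMH GT and a point $x\in N$ with isotropy data $(\mathfrak h,\mathfrak m,V)$. Let $S\ni x$ be an embedded submanifold, diffeomorphic to some $\mathbb R^d$, with $\mathrm TS=\rho(E|_S)$. Let $U$ be a geodesic tube around $S$. Such $S$ and $U$ exist for every $x$.*

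1. *After a field redefinition on $U$, the pair $(E|_U,\nabla)$ is isomorphic to the restriction of $E(\mathfrak h,\mathfrak m,V)$ to an open set, with $x$ corresponding to $0$. In particular, the theory becomes pre-classical on $U$. If $U$ corresponds to the whole normal bundle, the open set is all of $\mathfrak m\oplus V$.*
2. *The theory becomes classical on $U$ if and only if $B|_U=0$.*

*Remarks.*

- In the model, the compatibility conditions say that $\widetilde\zeta,\widetilde\kappa,\widetilde g$ are $\mathfrak g$-invariant. Locally, a CYMH GT is therefore a gauge theory for an ordinary Lie algebra action, with invariant couplings which may depend on the Higgs field.
- The Lie algebra of the classical theory in Part 2 need not be $\mathfrak h\ltimes\mathfrak m$.
- The metric $\kappa$ serves only to provide an invariant complement of $\mathfrak h$ in $E_x$.

*Proof.* A small open ball around $x$ in the leaf through $x$ is a possible $S$.

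**Part 1.** Apply Prop. 4.4 to $E_S$ and a diffeomorphism $\varphi:S\to\mathfrak m$ with $\varphi(x)=0$. This gives a field redefinition $\nabla'$ of $\nabla^S$ and an identification $(E_S,\nabla')=E(\mathfrak h,\mathfrak m,0)$. By Thm. 3.5 there is a field redefinition on $U$ with $\widetilde\nabla=p^*\nabla'$. The sections $p^*\mu$ with $\mu\in\mathfrak g$ constant trivialize $E|_U$. They are $\widetilde\nabla$-parallel and have the brackets of $\mathfrak g$. It remains to identify their anchors.

The linear vector fields $\rho(p^*\mu)$ correspond to a representation of $E_S$ on $W\cong\mathrm TN|_S/\mathrm TS$. It is given by $D_\mu w=[\rho(p^*\mu),w]$, where $w\in\Gamma(W)$ is viewed as a fibrewise constant vertical vector field. Along $S$ this equals $\nabla^{\rm bas}_\mu w$ modulo $\mathrm TS$. So the $\mathfrak h$-module $W_x$ is $V$.

In the same way, the vector fields $\gamma(\xi,a)$ correspond to a representation of $E_S$ on the bundle $\mathfrak m\times V\to\mathfrak m$, whose module at $0$ is $V$ as well. By Lemma 4.1 the two representations are isomorphic. The isomorphism $W\to\mathfrak m\times V$ carries $\rho(p^*\mu)$ to $\gamma(\mu)$ for all $\mu\in\mathfrak g$.

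**Part 2.** Let $B|_U=0$. By Thm. 3.5 it suffices to show that the theory becomes classical on $S$, so we work on $S\cong\mathbb R^d$.

By Prop. 5.1 there is a field redefinition $\lambda_0$ on a ball $S_0$ around $x$ with vanishing primitive and a flat connection $\nabla^0$. Choose a diffeomorphism $\psi:S\to S_0$ which is the identity on a smaller ball $S_1$ around $x$. Write $E_S=\mathrm TS\times\mathfrak h$ as in Prop. 4.4, and pull $\nabla^0$ back by the isomorphism $\mathrm D\psi\times1:E_S\to E_{S_0}$. The result is a flat Cartan connection $\nabla'$ on $E_S$ which equals $\nabla^0$ over $S_1$.

Prop. 4.2 with $\Lambda_x=(1-\lambda_0\rho)_x$ gives a field redefinition $\lambda$ on $S$ with $\widetilde\nabla=\nabla'$. Its uniqueness statement, applied to $S_1$, shows $\lambda=\lambda_0$ there. So $\widetilde\zeta$ vanishes on $S_1$. By (2.1), $\widetilde\zeta$ is $\widetilde\nabla^{\rm bas}$-parallel, so it vanishes on $S$ by Lemma 4.1.

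The converse is Prop. 2.4. ∎

**Corollary 5.3 (Local classification).** *Up to isomorphisms and field redefinitions, the germs $(E,\nabla)$ of CYMH GTs at a point are classified by the isomorphism class of $(\mathfrak h,\mathfrak m,V)$. A triple occurs if and only if $\mathfrak h$, $\mathfrak m$ and $V$ admit $\mathfrak h$-invariant scalar products.*

*Proof.* By (2.4) and $\widehat\Lambda\rho=\rho\Lambda$, the map $\widehat\Lambda_x$ identifies the isotropy data before and after a field redefinition. By Thm. 5.2 the data determine the germ. The metrics $\kappa$ and $g$ provide the scalar products.

Conversely, let scalar products be given. On $E(\mathfrak h,\mathfrak m,V)$ take $\zeta=0$, the constant metric $g$, and
$$\kappa_{(y,v)}\big((\xi,a),(\xi,a)\big)=|\xi|^2+|a-\xi y|^2 .$$
The operator $\nabla^{\rm bas}_{(\xi,a)}$ acts on constant vector fields by $\xi$. So $g$ is parallel and the isotropy data at $0$ are the given ones. The projection $\mathfrak g\to\mathfrak h$ and the $\mathfrak m$-component of the anchor are both equivariant, so $\kappa$ is parallel too. ∎

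### 5.2 Global results

A singular foliation is *Riemannian* if every geodesic orthogonal to one leaf is orthogonal to all leaves which it meets. We quote three results.

- **(F1)** On a complete manifold, the closures of the leaves of a singular Riemannian foliation are again the leaves of a singular Riemannian foliation (Alexandrino and Radeschi [14]).
- **(F2)** A singular Riemannian foliation of a Euclidean space with closed leaves, also called an equidistant foliation, has a leaf which is an affine subspace (Boltner [15, Ch. 2]).
- **(F3)** A regular Riemannian foliation of a complete contractible manifold has a closed leaf (Florit, Goertsches, Lytchak and Töben [16]).

**Theorem 5.4 (Euclidean targets).** *Consider a CYMH GT for which $(N,g)$ is a Euclidean space. After a field redefinition on all of $N$, the pair $(E,\nabla)$ is isomorphic to an affine model $E(\mathfrak h,\mathfrak m,V)$. The theory becomes classical on $N$ if and only if $B=0$.*

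*Remark.* We do not claim that $\widetilde g$ is still Euclidean.

*Proof.* By the proof of Lemma 3.2, the leaves of $E$ form a singular Riemannian foliation. By (F1) and (F2), the closure $S$ of some leaf is an affine subspace. The closures partition $N$, so $S$ is a union of leaves, each of them dense in $S$.

The rank of $\rho$ is lower semicontinuous and constant along leaves. By density it is therefore constant on $S$. As $S$ is totally geodesic, its leaves form a regular Riemannian foliation of $S$. By (F3) one of them is closed, and being dense it equals $S$.

Thus $S$ is an affine subspace with $\mathrm TS=\rho(E|_S)$. Its normal exponential map is a diffeomorphism onto $N$, so Thm. 5.2 applies with $U=N$. ∎

For the next statement we use two more known results. A connected, non-compact, parallelizable $d$-manifold immerses in $\mathbb R^d$ (Hirsch [17]). A compact simply connected manifold whose tangent bundle has a flat Cartan connection is diffeomorphic to a Lie group ([10], [2, §5.2.1]).

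**Corollary 5.5 (Contractible leaves and tangent bundles).**

1. *A CYMH GT becomes pre-classical on every geodesic tube around a contractible embedded leaf.*
2. *A CYMH GT on $E=\mathrm TN$ with $N$ simply connected becomes pre-classical on $N$ if and only if $N$ is non-compact or diffeomorphic to a Lie group.*

*Proof.* A contractible manifold is either a point, or non-compact and parallelizable. So Prop. 4.4 applies to the leaf, and Thm. 3.5 gives Part 1.

In Part 2 we have $\mathfrak h=0$, so any two Cartan connections are related by a field redefinition (Prop. 4.2). It only matters whether a flat one exists. On a Lie group, take the connection for which the left-invariant vector fields are parallel. If $N$ is non-compact, note that it is parallelized by the flat connection $\nabla^{\rm bas}$, and pull back the standard connection by an immersion into $\mathbb R^{\dim N}$. If $N$ is compact, a flat Cartan connection forces it to be a Lie group. ∎

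### 5.3 Direct products of CYMH GTs

**Theorem 5.6 (Split field redefinitions, conjectured in [2, §5.3.2]).** *Let $\mathrm TN_1$ and an LAB $K\to N_2$ carry CYMH GTs with pairs $(\nabla^1,\zeta^1)$ and $(\nabla^2,\zeta^2)$. Suppose that their direct product on $E=\mathrm TN_1\times K$ becomes pre-classical, respectively classical. Then this can be achieved by a field redefinition of the form $\lambda^1\times\lambda^2$, where $\lambda^i$ is a field redefinition of the $i$-th factor.*

*Remark.* The analogue for arbitrary factors is false. By Cor. 5.5, a theory on $\mathrm TS^7\times\mathrm T\mathbb R$ becomes pre-classical, while a theory on $\mathrm TS^7$ does not.

*Proof.* Let $\lambda$ be the given field redefinition, and fix $(n_1,n_2)\in N_1\times N_2$. By (2.2) and (2.3), a parameter $\lambda^1\times\lambda^2$ acts on each factor separately. So it suffices to find a suitable $\lambda^i$ for each factor.

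**First factor.** Restrict everything to the invariant submanifold $N_1\times\{n_2\}$. There $\rho:E\to\mathrm TN_1$ is surjective and preserves brackets. It satisfies
$$\rho\nabla=\nabla^1\rho,\qquad\rho\zeta=\zeta^1,\qquad\nabla^{\rm bas}_\mu X=(\nabla^1)^{\rm bas}_{\rho\mu}X .$$
Put $\lambda^1=\rho\lambda$. Then $1-\lambda^1=\widehat\Lambda$ is invertible. Applying $\rho$ to (2.2) and (2.3) gives $\rho\widetilde\nabla=\widetilde\nabla^1\rho$ and $\rho\widetilde\zeta=\widetilde\zeta^1$. So $\widetilde\nabla^1$ is flat if $\widetilde\nabla$ is, and $\widetilde\zeta^1=0$ if $\widetilde\zeta=0$.

**Second factor.** Let $q:E\to\ker\rho=\mathrm{pr}_2^*K$ be the projection given by the product structure. It commutes with $\nabla$. Evaluating on sections pulled back from the factors shows
$$q\,\tau(\mu,\nu)=-[q\mu,q\nu]_K .\tag{5.1}$$
For $\mu\in\Gamma(\ker\rho)$ this gives $[\nu,\mu]=\nabla_{\rho\nu}\mu+[q\nu,\mu]_K$, and we also have $\nabla_\mu^{\rm bas}X=0$. With $Y=\widehat\Lambda X$ and $\lambda X=\alpha Y$, Eq. (2.2) becomes
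$$\widetilde\nabla_Y\mu=\nabla_Y\mu-[q\alpha Y,\mu]_K .\tag{5.2}$$

Let $\lambda^2$ be the pullback of $q\alpha$ to $\{n_1\}\times N_2$. Since $K$ has zero anchor, this is a valid parameter, and
$$\widetilde\nabla^2_Y\mu=\nabla^2_Y\mu-[\lambda^2Y,\mu]_K,\qquad\widetilde\zeta^2(X,Y)=\zeta^2(X,Y)-\mathrm d^{\nabla^2}\lambda^2(X,Y)+[\lambda^2X,\lambda^2Y]_K .$$
By (5.2), $\widetilde\nabla^2$ is the pullback of $\widetilde\nabla|_{\ker\rho}$ to $\{n_1\}\times N_2$. So it is flat if $\widetilde\nabla$ is.

The form $q\zeta=\mathrm{pr}_2^*\zeta^2$ vanishes whenever one argument lies in $\rho(E)$. Hence (2.5) and (5.1) show that $\widetilde\zeta^2$ is the pullback of $q\Lambda^{-1}\widetilde\zeta$. So it vanishes if $\widetilde\zeta$ does. ∎

### 5.4 Counterexamples

The first two examples show that Thm. 5.2 needs both metrics. They rest on the following observation.

**Lemma 5.7 (Flattening gives a strict primitive).** *If a compatible pair $(\nabla,\zeta)$ becomes pre-classical, there is a $\beta\in\Omega^2(N;E)$ with $\nabla^{\rm bas}\beta=0$ such that the Bianchi form $B'$ of $(\nabla,\zeta+\beta)$ vanishes.*

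*Proof.* If $\widetilde\nabla$ is flat, then $(\widetilde\nabla,0)$ is compatible. The inverse field redefinition turns it into a compatible pair $(\nabla,\zeta')$, and $B'=0$ by (2.6). By (2.1), $\beta=\zeta'-\zeta$ is parallel. ∎

**Example 5.8 (The metric $\kappa$ cannot be dropped).** The idea is to use a Lie algebra kernel with non-zero obstruction in the sense of Hochschild [18]. Let $\mathfrak h$ have the basis $z,w,u,c,c'$, with $[z,w]=c$ as its only non-zero bracket. Define
$$d_1:u\mapsto c,\qquad d_2:w\mapsto u,\qquad d_3:z\mapsto c',$$
each being zero on the other basis vectors. These are derivations, and they are linearly independent modulo inner ones. We have $[d_1,d_2]=\mathrm{ad}\,z$, and $d_3$ commutes with $d_1$ and $d_2$.

On $E=\mathrm T\mathbb R^3\times\mathfrak h$ put
$$\nabla\partial_j=0,\qquad\nabla_{\partial_i}\xi=d_i\xi\quad(\xi\in\mathfrak h),\qquad\zeta=\mathrm dx^1\wedge\mathrm dx^2\otimes z .$$
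The vector fields $\partial_i$ are parallel for the basic connection on $\mathrm TN$, so the Euclidean metric is parallel. On constant sections, $R_\nabla^{\rm bas}=0$ is the derivation property of the $d_i$, and (2.1) is the list of their commutators. So the pair is compatible.

Suppose that it becomes pre-classical on a non-empty connected open set, and take $\beta$ from Lemma 5.7. Each $b_{ij}=\beta(\partial_i,\partial_j)$ is then a $\nabla^{\rm bas}$-parallel section of $E$. Write it as $b^k\partial_k+b'$ with $b'$ taking values in $\mathfrak h$. Applying $\nabla^{\rm bas}_{\partial_k}$ shows that the coefficients are constant. Applying $\nabla^{\rm bas}_\xi$ gives $b^kd_k=\mathrm{ad}\,b'$, so $b^k=0$ and $b'$ is central. All $d_i$ map the centre into $\mathbb Rc$. Therefore
$$B'(\partial_1,\partial_2,\partial_3)=d_3z+d_1b_{23}+d_2b_{31}+d_3b_{12}\in c'+\mathbb Rc ,$$
which contradicts $B'=0$.

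**Example 5.9 (The metric $g$ cannot be dropped).** On $N=\mathbb R^3$ let $E$ be the rank one Lie algebroid with frame $e$ and
$$\rho e=Z=yz\,\partial_x+zx\,\partial_y+xy\,\partial_z .$$
Put $\vartheta=y\,\mathrm dy-z\,\mathrm dz$, and define $\nabla e=\omega\otimes e$ and $\zeta=\eta\otimes e$ by
$$\omega=\tfrac12(x^2+y^2)\,\vartheta,\qquad\eta=x\,\mathrm dy\wedge\mathrm dz .$$
In rank one, $R_\nabla^{\rm bas}=0$ by antisymmetry. Since $\omega(Z)=0$, we have $\nabla^{\rm bas}e=0$, so the metric $\kappa(e,e)=1$ is parallel. For any 2-form $\beta$,
$$\nabla^{\rm bas}_e(\beta\otimes e)=(\mathcal L_Z\beta-\omega\wedge\iota_Z\beta)\otimes e .$$
We have $\iota_Z\eta=-x^2\vartheta$ and $\iota_Z\mathrm d\eta=(x\,\mathrm dx-y\,\mathrm dy)\wedge\vartheta$. Hence $\omega\wedge\iota_Z\eta=0$ and $\mathcal L_Z\eta=-\mathrm d\omega$, which is (2.1).

Suppose that the pair becomes pre-classical near $0$, and take $\beta\otimes e$ from Lemma 5.7. As $\omega$ and $Z$ vanish at $0$, the equation $B'=0$ gives $(\mathrm d\beta)_0=-\mathrm{vol}$, where $\mathrm{vol}=\mathrm dx\wedge\mathrm dy\wedge\mathrm dz$.

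Write the linear Taylor term of $\beta$ as $\iota_Y\mathrm{vol}$ with a linear vector field $Y$. Then $\operatorname{div}Y=-1$. The form $\mathcal L_Z\beta=\omega\wedge\iota_Z\beta$ has no Taylor terms of degree below five. Since $Z$ is quadratic and divergence-free, its quadratic term is $\iota_{[Z,Y]}\mathrm{vol}$, so $[Z,Y]=0$.

The flow of $Y$ thus preserves the zero set of $Z$, which is the union of the three axes. Hence $Y=ax\,\partial_x+by\,\partial_y+cz\,\partial_z$. Now $[Z,Y]=0$ reads $a=b+c$, $b=c+a$, $c=a+b$. This forces $Y=0$, contradicting $\operatorname{div}Y=-1$.

The last example shows that Thm. 5.4 fails for general metrics on $\mathbb R^n$. In particular, Fischer's theorem for LABs over contractible manifolds does not extend to all Lie algebroids over such manifolds.

**Example 5.10 (The octonionic Hopf fibration).** Let $N=S^{15}\setminus\{\mathrm{pt}\}\cong\mathbb R^{15}$. Let $f:N\to S^8$ be the restriction of the Hopf fibration, and $E=\ker\mathrm Df\subset\mathrm TN$. Since $N$ is contractible, $E$ has a global frame $(e_a)$. Choose a horizontal complement of $E$.

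Let $Z,Z'$ run through the local frame of $\mathrm TN$ formed by the $e_a$ and the horizontal lifts of coordinate vector fields on $S^8$. Put
$$\nabla_Z\mu=[Z,\mu],\qquad\zeta(Z,Z')=[Z,Z'].$$
These brackets are vertical. The definitions do not depend on the coordinates: functions pulled back from $S^8$ are constant along $E$, and on two horizontal lifts $\zeta$ is the vertical part of the bracket, which is tensorial.

By construction $\nabla^{\rm bas}Z=0$. So $R^{\rm bas}_\nabla(\mu,\nu)Z=0$ is the Jacobi identity, and
$$R_\nabla(Z,Z')\mu=[[Z,Z'],\mu]-\nabla_{[Z,Z']}\mu=-\nabla^{\rm bas}_\mu[Z,Z']$$
is (2.1). Let $\kappa$ make $(e_a)$ orthonormal, and let $g=\kappa\oplus f^*g_{S^8}$. The scalar products of the frame vectors are constant along the fibres, so both metrics are parallel.

This is a CYMH GT over $\mathbb R^{15}$. Every fibre which misses the removed point is an invariant submanifold $S\cong S^7$ with $E_S=\mathrm TS^7$. As $S^7$ is not a Lie group, Cor. 5.5 shows that the theory does not become pre-classical on $S$, and hence not on $N$.

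## 6 Future works

We have not classified CYMH GTs globally over an arbitrary $(N,g)$. Thm. 3.5 locates all obstructions to flattening near an embedded leaf on that leaf. Further obstructions can appear when tubes are glued, as the LAB over $S^4$ in [2, §5.1.5] shows, where every leaf is a point. It would be useful to describe these gluing obstructions.

Thm. 5.4 and Ex. 5.10 also leave open whether every CYMH GT becomes pre-classical when $N$ is contractible and $g$ is complete. Hadamard manifolds are a natural first case.

## Appendix A: Identities for the bracket on $\mathrm TN\oplus E$

Given $(\nabla,\zeta)$, define on sections of $\mathrm TN\oplus E$
$$[\![(X,\mu),(Y,\nu)]\!]=\big([X,Y],\ \nabla_X\nu-\nabla_Y\mu-\tau(\mu,\nu)+\zeta(X-\rho\mu,Y-\rho\nu)\big).$$
Up to a change of splitting, this is the bracket which Fischer [6] studies for strict pairs. He also announces there that field redefinitions are changes of splitting. A related almost Lie algebroid appears in [19]. We need the non-strict case.

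Put $hX=(X,0)$, $j\mu=(\rho\mu,\mu)$ and $k\mu=(0,\mu)$. The definition gives
$$\begin{aligned}
[\![j\mu,j\nu]\!]&=j[\mu,\nu], &\qquad [\![j\mu,hX]\!]&=h[\rho\mu,X]-k\nabla_X\mu=h\nabla^{\rm bas}_\mu X-j\nabla_X\mu,\\
[\![j\mu,k\nu]\!]&=k\nabla^{\rm bas}_\mu\nu, & [\![hX,hY]\!]&=h[X,Y]+k\zeta(X,Y),\\
[\![hX,k\nu]\!]&=k\nabla^\zeta_X\nu .
\end{aligned}\tag{A.1}$$
The bracket is antisymmetric and satisfies the Leibniz rule along the projection to $\mathrm TN$. This projection preserves brackets. So the Jacobiator $J(a,b,c)=[\![a,[\![b,c]\!]]\!]+\text{cyclic}$ is an alternating tensor with values in $k(E)$.

**Lemma A.1 (The Jacobiator).** *For a compatible pair, $J$ vanishes whenever one argument lies in $j(E)$, and $J(hX,hY,hZ)=kB(X,Y,Z)$.*

*Proof.* By (A.1), we have the following second components:
$$\begin{aligned}
[\![j\mu,[\![j\nu,hX]\!]]\!]:&\quad-\nabla_{\nabla^{\rm bas}_\nu X}\mu-[\mu,\nabla_X\nu],\\
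[\![j\mu,[\![hX,hY]\!]]\!]:&\quad-\nabla_{[X,Y]}\mu+\nabla^{\rm bas}_\mu(\zeta(X,Y)),\\
[\![hX,[\![j\mu,hY]\!]]\!]:&\quad\zeta(X,\nabla^{\rm bas}_\mu Y)-\nabla_X\nabla_Y\mu,\\
[\![hX,[\![hY,hZ]\!]]\!]:&\quad\zeta(X,[Y,Z])+\nabla^\zeta_X(\zeta(Y,Z)).
\end{aligned}$$
The cyclic sum of the last line is $B(X,Y,Z)$. The other lines give
$$J(j\mu,j\nu,hX)=kR^{\rm bas}_\nabla(\mu,\nu)X,\qquad J(j\mu,hX,hY)=k\big(R_\nabla(X,Y)\mu+(\nabla^{\rm bas}_\mu\zeta)(X,Y)\big),$$
and both vanish. On three sections of $j(E)$, $J$ vanishes by the Jacobi identity of $E$. Finally, $h(\mathrm TN)$ and $j(E)$ span the bundle. ∎

**Lemma A.2 (Field redefinitions are isomorphisms).** *The map $T(X,\mu)=(X,\Lambda\mu+\lambda X)$ carries the bracket of $(\nabla,\zeta)$ to the bracket of $(\widetilde\nabla,\widetilde\zeta)$.*

*Proof.* As $T$ preserves first components, the claim is tensorial and concerns only second components. We have
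$$Tj\mu=j\mu,\qquad Tk\mu=k\Lambda\mu,\qquad T(hX-j\lambda X)=h\widehat\Lambda X,$$
and the sections $j\mu$ and $hX-j\lambda X$ span the bundle. For two sections of $j(E)$ the claim is clear.

By (A.1), the second component of $T[\![j\mu,hX-j\lambda X]\!]$ is
$$\lambda\nabla^{\rm bas}_\mu X-\nabla_X\mu-[\mu,\lambda X],$$
which is $-\widetilde\nabla_{\widehat\Lambda X}\mu$ by (2.2). The second component of $T[\![hX-j\lambda X,hY-j\lambda Y]\!]$ is
$$\lambda[X,Y]+\Lambda\zeta(X,Y)-\lambda\nabla^{\rm bas}_{\lambda X}Y+\nabla_Y(\lambda X)+\lambda\nabla^{\rm bas}_{\lambda Y}X-\nabla_X(\lambda Y)+[\lambda X,\lambda Y],$$
which is $\widetilde\zeta(\widehat\Lambda X,\widehat\Lambda Y)$ by (2.3). Both agree with (A.1) for the new pair. ∎

*Proof of Prop. 2.4.* We have $T^{-1}hX=(X,-\alpha X)$. Applying $T^{-1}$ to the formula for $[\![hX,hY]\!]$ of the new pair gives
$$k\Lambda^{-1}\widetilde\zeta(X,Y)=[\![(X,-\alpha X),(Y,-\alpha Y)]\!]-\big([X,Y],-\alpha[X,Y]\big),$$
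which is (2.5). Since $ThX=h\widehat\Lambda X+j\lambda X$, the two lemmata give
$$k\Lambda B(X,Y,Z)=TJ(hX,hY,hZ)=\widetilde J(h\widehat\Lambda X,h\widehat\Lambda Y,h\widehat\Lambda Z)=k\widetilde B(\widehat\Lambda X,\widehat\Lambda Y,\widehat\Lambda Z),$$
which is (2.6). ∎

## List of References

1. A. Kotov, T. Strobl, *Curving Yang-Mills-Higgs gauge theories*, Phys. Rev. D 92 (2015), 085032.
2. S.-R. Fischer, *Geometry of curved Yang-Mills-Higgs gauge theories*, Ph.D. thesis, Geneva and Lyon, 2021.
3. S.-R. Fischer, *Curved Yang-Mills-Higgs gauge theories in the case of massless gauge bosons*, J. Geom. Phys. 162 (2021).
4. S.-R. Fischer, *Integrating curved Yang-Mills gauge theories*, arXiv:2210.02924.
5. S.-R. Fischer, M. Jalali Farahani, H. Kim, C. Saemann, *Adjusted connections I: Differential cocycles for principal groupoid bundles with connection*, arXiv:2406.16755.
6. S.-R. Fischer, *Extension of algebroids Part I: The construction*, arXiv:2506.01772.
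7. H. Bursztyn, H. Lima, E. Meinrenken, *Splitting theorems for Poisson and related structures*, J. reine angew. Math. 754 (2019).
8. M. del Hoyo, R. L. Fernandes, *Riemannian metrics on Lie groupoids*, J. reine angew. Math. 735 (2018); arXiv:1404.5989.
9. A. Kotov, T. Strobl, *Integration of quadratic Lie algebroids to Riemannian Cartan-Lie groupoids*, Lett. Math. Phys. 108 (2018); arXiv:1801.00728.
10. A. D. Blaom, *Geometric structures as deformed infinitesimal symmetries*, Trans. Amer. Math. Soc. 358 (2006); arXiv:math/0404313.
11. A. Kotov, T. Strobl, *Lie algebroids, gauge theories, and compatible geometrical structures*, Rev. Math. Phys. 31 (2019); arXiv:1603.04490.
12. K. C. H. Mackenzie, *General Theory of Lie Groupoids and Lie Algebroids*, Cambridge University Press, 2005.
13. R. W. Sharpe, *Differential Geometry: Cartan's Generalization of Klein's Erlangen Program*, Springer, 1997.
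14. M. M. Alexandrino, M. Radeschi, *Closure of singular foliations: the proof of Molino's conjecture*, Compos. Math. 153 (2017), 2577–2590.
15. C. Boltner, *On the Structure of Equidistant Foliations of Euclidean Space*, dissertation, Augsburg, 2007; arXiv:0712.0245.
16. L. Florit, O. Goertsches, A. Lytchak, D. Töben, *Riemannian foliations on contractible manifolds*, Münster J. Math. 8 (2015); arXiv:1309.1989.
17. M. W. Hirsch, *On imbedding differentiable manifolds in Euclidean space*, Ann. of Math. 73 (1961).
18. G. Hochschild, *Lie algebra kernels and cohomology*, Amer. J. Math. 76 (1954).
19. L. Accornero, M. de Melo, I. Struchiner, *A Chern-Weil theory for Lie groupoids with Cartan connections*, arXiv:2610.31219.
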